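\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ass}{A\!\!}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bxi}{{\bar\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}[1]{\textbf{A\ref{#1}}}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of a Kesten--Stigum theorem]{A short proof of the
Kesten--Stigum theorem with infinitely many types in a random environment}
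\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ligonni\`ere proved a Kesten--Stigum theorem for supercritical Galton--Watson
processes with an arbitrary type space in an ergodic environment, under a
Doeblin condition on the mean operators. We give a short and self-contained
proof of all its parts. The non-degeneracy of the martingale limit and the
almost sure asymptotics of the types, with the same error term, come from one
elementary inequality applied to two test functions. We use no size-biased
tree, no change of measure and no sum over pairs of individuals, and we quote
no result on products of random operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The types of the individuals range over a measurable space $\XX$ whose
singletons are measurable. The environment is a stationary ergodic sequence
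$\bxi=(\xi_n)_{n\ge0}$ in another measurable space, and $\theta$ is the shift
on such sequences. For each type $x$ and each state $e$ of the environment we
are given a law $\LL_{x,e}$ on the finite point measures on $\XX$, depending
measurably on $(x,e)$.

\begin{defi}
Fix a finite point measure $Z_0\neq0$. Write $\GG_n$ for the set of
individuals of generation $n$, $X_u$ for the type of $u$, and $N_u$ for the
point measure of the types of the children of $u$, so that
\[
Z_n=\sum_{u\in\GG_n}\delta_{X_u},\qquad Z_{n+1}=\sum_{u\in\GG_n}N_u .
\]
Let $\F_n$ record the reproduction of generations $0,\dots,n-1$. We call
$(Z_n)$ a multitype Galton--Watson process in the environment $\bxi$ if, given
$\bxi$ and $\F_n$, the $N_u$, $u\in\GG_n$, are independent with respective laws
$\LL_{X_u,\xi_n}$.
\end{defi}

The annealed law is $\PP$. The quenched law is $\PP_\bxi$, or $\PP_{\bxi,x}$
when $Z_0=\delta_x$. All functions on $\XX$ are measurable, $\|\cdot\|$ is the
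supremum norm, and $\mu(f)=\int f\,d\mu$. Let $M_k(x,\cdot)$ be the intensity
measure of $\LL_{x,\xi_k}$, and put
\[
M_{k,n}=M_k\cdots M_{n-1},\qquad M_{n,n}=\mathrm{Id},\qquad
m_{k,n}=M_{k,n}\one .
\]
Thus $\EE_\bxi[Z_n(f)\mid\F_k]=Z_k(M_{k,n}f)$, and $\|m_{k,n}\|$ is the
operator norm of $M_{k,n}$.

\subsection{Standing assumptions}
Our hypotheses are those of \cite{Lig24}, with the same numbering. As there,
the suprema over $\XX$ that occur are taken to be measurable in $\bxi$.

\begin{ass}\label{a1}
Almost surely, $m_{0,1}$ is bounded and everywhere positive.
\end{ass}

\begin{ass}\label{a2}
$\EE[\log^+\|m_{0,1}\|]<\infty$.
\end{ass}

\begin{ass}\label{a3}
There are a probability measure $\nu$ on $\XX$ and numbers $c,d\in[0,1]$, all
measurable functions of $\bxi$, such that almost surely
\[
M_0(x,\cdot)\ge c\,m_{0,1}(x)\,\nu\quad(x\in\XX),\qquad
\nu(m_{1,n})\ge d\,\|m_{1,n}\|\quad(n\ge1),
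\]
and such that $\gamma=cd$ satisfies $\EE[-\log\gamma]<\infty$.
\end{ass}

The contraction rate and the Lyapunov exponent are
\[
\tilde\eta=\exp\EE[\log(1-\gamma)]\in[0,1),\qquad
\lambda=\inf_{n\ge1}\frac1n\,\EE[\log\|m_{0,n}\|]\in[-\infty,\infty).
\]

\begin{ass}[Supercriticality]\label{a4}
$\lambda>0$.
\end{ass}

\subsection{Results}
Kesten and Stigum \cite{KS66} treated finitely many types in a constant
environment. General type spaces go back to Asmussen and Hering \cite{AH76};
see \cite{AD25,BBC25} for recent work, still in a constant environment. Varying
environments are studied in \cite{BCN99,BK04,Iye26}, and finitely many types in
a random environment in \cite{GLP23}. The statement that combines a general
type space with a random environment is due to Ligonni\`ere \cite{Lig24}. It
consists of Theorems \ref{t1}--\ref{t3} below, together with two complements.
Our contribution is the proof.

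\subsubsection{The martingale}

\begin{theorem}\label{t1}
Assume \A{a1}--\A{a3}. Almost surely, for every $k$, the functions
$m_{k,n}/\|m_{k,n}\|$ converge uniformly, as $n\to\infty$, to some
$h_k:\XX\to(0,1]$. Set $\lambda_k=\|M_kh_{k+1}\|$ and
$\lambda_{k,n}=\lambda_k\cdots\lambda_{n-1}$. Then, for almost every $\bxi$, we
have $\lambda_{k,n}^{1/n}\to e^\lambda$, and
\[
W_n=\frac{Z_n(h_n)}{\lambda_{0,n}\,Z_0(h_0)}
\]
is an $(\F_n)$-martingale under $\PP_\bxi$.
\end{theorem}

Being nonnegative, $W_n$ has a finite almost sure limit $W$.

\subsubsection{Non-degeneracy of the limit}
Write $L=Z_1(h_1)$, so that $\EE_{\bxi,x}[L]=M_0h_1(x)$.

\begin{ass}\label{a5}
There is a nondecreasing $\varphi:[0,\infty)\to[0,\infty)$ with
$\int^\infty\frac{dt}{t\log(t)\varphi(t)}<\infty$ such that
\[
K=\sup_{x\in\XX}\frac{\EE_{\bxi,x}[L\log^+(L)\,\varphi(L)]}{\EE_{\bxi,x}[L]}
\quad\text{satisfies}\quad\EE[K]<\infty .
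\]
\end{ass}

\begin{theorem}\label{t2}
Assume \A{a1}--\A{a5}. For almost every $\bxi$, $W_n\to W$ in $L^1(\PP_\bxi)$.
In particular $\EE_\bxi[W]=1$ and $\PP_\bxi[W>0]>0$.
\end{theorem}

\subsubsection{The distribution of types}

\begin{ass}\label{a6}
The variable $\sigma=\sup_{x\in\XX}\EE_{\bxi,x}[Z_1(\one)^2]$ satisfies
$\EE[\log^+\sigma]<\infty$.
\end{ass}

\begin{theorem}\label{t3}
Assume \A{a1}--\A{a4} and \A{a6}, and let $f$ be a bounded function.
\begin{enumerate}[i)]
\item For every $r>\max(\tilde\eta e^\lambda,e^{\lambda/2})$,
\[
Z_n(f)=W_n\,Z_0M_{0,n}(f)+o(r^n)\qquad\PP\text{-a.s.}
\]
\item If $f\ge0$ and $\EE[\log^-(\nu M_{1,p}f)]<\infty$ for some $p\ge1$, then
$\PP$-almost surely
\[
\frac{Z_n(f)}{Z_0M_{0,n}(f)}\longrightarrow W,
\qquad\text{and}\qquad
Z_n(f)^{1/n}\longrightarrow e^\lambda\ \text{ on }\{W>0\}.
\]
\end{enumerate}
\end{theorem}

In \cite{Lig24} this theorem also assumes \A{a5}. That assumption is not
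needed, even to know that $W$ is non-degenerate (Remark \ref{r:rate}). Let
$\pi_n=Z_0M_{0,n}/Z_0(m_{0,n})$ be the type distribution of the quenched mean.

\begin{cor}\label{c:types}
Under the assumptions of Theorem \ref{t3}, almost surely on $\{W>0\}$,
\[
Z_n(\one)\sim W\,Z_0(m_{0,n}),\qquad Z_n(\one)^{1/n}\to e^\lambda,\qquad
\frac{Z_n(f)}{Z_n(\one)}-\pi_n(f)\to0 .
\]
\end{cor}

\subsubsection{Extinction versus explosion}

\begin{prop}\label{p:ext}
Assume \A{a1}--\A{a5} and that $\bxi$ is i.i.d. Suppose that for some type
$x_0$ we have $\limsup_nZ_n(\{x_0\})=\infty$ almost surely on survival. Then
$\{W=0\}$ is the extinction event, up to a $\PP$-null set.
\end{prop}

\subsection{Method and sources}
The proof in \cite{Lig24} has three separate components. It imports an ergodic
theorem for the products $M_{k,n}$ from \cite{Lig23}. For Theorem \ref{t2} it
builds a size-biased tree with a spine, following \cite{LPP95,GLP23}, computes
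its density, and studies a second martingale on that tree. For Theorem \ref{t3}
it sums over pairs of individuals according to their last common ancestor.

We replace the last two components by Lemma \ref{l:key}, which bounds the
deviation of $Z_n(g)$ from its conditional mean. The choice
$g=h_n/\lambda_{0,n}$ gives Theorem \ref{t2}. The point is that \A{a5} bounds
the error made by each individual by a fraction of its own contribution to
$W_n$. These contributions have total mean one, so nothing needs to be known
about the types in the population. A test function with $Z_0M_{0,n}(g)=0$ gives
Theorem \ref{t3}. The first component is replaced by two inequalities on
functions, \eqref{e:osc} and \eqref{e:sandwich}, which we prove directly. They
also make the subadditive ergodic theorem unnecessary.

The individual devices are known. Splitting martingale increments into an $L^2$
part and an $L^1$ part is the method of Asmussen \cite{Asm76} and Asmussen and
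Hering \cite{AH76}. Closest to our approach is the work of Bansaye, Berah and
Cloez \cite{BBC25}, who combine this truncation with a telescoping sum and a
contraction of the mean semigroup, in a constant environment. Lemma \ref{l:osc}
is the Doeblin argument of \cite{CV16,BCG20,Lig23}, written for functions
instead of measures. From \cite{Lig24} we keep the centred function $f_n$ and
the lower bound \eqref{e:lower}; the version of \eqref{e:sandwich} for norms
also appears there. None of the results of these papers is used. We rely only
on Birkhoff's theorem, the Borel--Cantelli lemma and the martingale convergence
theorems.

\subsection{Structure of the paper}
Section \ref{s:mean} deals with the quenched mean. In Section \ref{s:proofs},
Subsection \ref{ss:mart} contains the proof of Theorem \ref{t1} and the key
lemma. Theorems \ref{t2} and \ref{t3} follow in Subsections \ref{ss:nondeg} and
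\ref{ss:types}, and Proposition \ref{p:ext} in Subsection \ref{ss:ext}.

\section{Preliminaries: the quenched mean}\label{s:mean}

In this section \A{a1}--\A{a3} are in force. We write
$\nu_k,c_k,d_k,\gamma_k,K_k,\sigma_k$ for the values of
$\nu,c,d,\gamma,K,\sigma$ at $\theta^k\bxi$, and set
\[
\rho_{k,n}=\prod_{i=k}^{n-1}(1-\gamma_i),\qquad \osc f=\sup f-\inf f .
\]
Outside a null set of environments, all the $m_{k,n}$ are bounded and positive,
all the $\gamma_k$ are positive, and
\begin{equation}\label{e:doeblin}
M_k(x,\cdot)\ge c_k\,m_{k,k+1}(x)\,\nu_k,\qquad
\nu_k(m_{k+1,n})\ge d_k\|m_{k+1,n}\|\qquad(k<n).
\end{equation}

\begin{lem}\label{l:osc}
For $k\le n$ and bounded $f$,
\begin{equation}\label{e:osc}
\osc\frac{M_{k,n}f}{m_{k,n}}\le\rho_{k,n}\osc f .
\end{equation}
\end{lem}

\begin{proof}
The case $k=n$ is trivial, and we argue by downward induction on $k$. Put
$w=m_{k+1,n}$ and $g=M_{k+1,n}f/w$. Then $M_{k,n}f(x)/m_{k,n}(x)=P_x(g)$, where
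$P_x$ is the probability measure
\[
P_x(dy)=\frac{M_k(x,dy)\,w(y)}{m_{k,n}(x)}\ \ge\
\frac{c_k\,\nu_k(dy)\,w(y)}{\|w\|}.
\]
The inequality uses \eqref{e:doeblin} and $m_{k,n}\le\|w\|\,m_{k,k+1}$. The
measure on the right does not depend on $x$, and its mass is at least
$\gamma_k$. Hence $P_x(g)-P_{x'}(g)\le(1-\gamma_k)\osc g$ for all $x,x'$.
\end{proof}

From now on, $o(n)$ denotes terms that may depend on $\bxi$ but not on the
intermediate time $k\le n$. This uniformity is automatic, because $a_k=o(k)$
implies $\max_{k\le n}|a_k|=o(n)$. If $Y\ge0$ is a function of $\bxi$, the
Borel--Cantelli lemma and stationarity give
\begin{equation}\label{e:tempered}
\EE[\log^+Y]<\infty\quad\Longrightarrow\quad
Y\circ\theta^n\le e^{o(n)}\ \text{ a.s.}
\end{equation}
In particular $1/\gamma_n\le e^{o(n)}$. Next, given $\eta\in(\tilde\eta,1)$,
monotone convergence provides $\delta>0$ with
$\EE[\log\max(1-\gamma,\delta)]\le\log\eta$. Birkhoff's theorem for this
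bounded variable shows that, almost surely,
\begin{equation}\label{e:rho}
\rho_{k,n}\le\eta^{n-k}e^{o(n)}\qquad(k\le n).
\end{equation}

\begin{prop}\label{p:h}
Almost surely, $h_{k,n}=m_{k,n}/\|m_{k,n}\|$ converges uniformly as
$n\to\infty$ to a function $h_k>0$ with $\|h_k\|=1$, and for $k<n$
\begin{equation}\label{e:sandwich}
\gamma_{n-1}\,m_{k,n}\ \le\ M_{k,n}h_n=\lambda_{k,n}h_k\ \le\ m_{k,n}.
\end{equation}
Moreover $\lambda_{k,n}^{1/n}\to e^\lambda$.
\end{prop}

\begin{proof}
Let $k<n\le p$. By \eqref{e:doeblin},
$\gamma_{n-1}m_{n-1,n}\le M_{n-1}h_{n,p}\le m_{n-1,n}$. Applying $M_{k,n-1}$
gives
\begin{equation}\label{e:pre}
\gamma_{n-1}\,m_{k,n}\le M_{k,n}h_{n,p}\le m_{k,n}.
\end{equation}
The function $M_{k,n}h_{n,p}/m_{k,n}$ is thus at least $\gamma_{n-1}$, and its
oscillation is at most $\rho_{k,n}$ by \eqref{e:osc}. The ratio
$q=h_{k,p}/h_{k,n}$ is a constant multiple of this function, so
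$\osc q\le(\rho_{k,n}/\gamma_{n-1})\inf q$. Since $h_{k,p}$ and $h_{k,n}$ both
have supremum $1$, we have $\inf q\le1\le\sup q$. Therefore
\[
\|h_{k,p}-h_{k,n}\|\le\|q-1\|\le\rho_{k,n}/\gamma_{n-1},
\]
which tends to $0$ as $n\to\infty$ by \eqref{e:tempered} and \eqref{e:rho}. So
the uniform limit $h_k$ exists, $\|h_k\|=1$, and $h_k=h_0\circ\theta^k$.

Letting $p\to\infty$ in $M_kh_{k+1,p}=\|M_kh_{k+1,p}\|\,h_{k,p}$ gives
$M_kh_{k+1}=\lambda_kh_k$. Iterating this identity and letting $p\to\infty$ in
\eqref{e:pre}, we obtain \eqref{e:sandwich}. In particular $\lambda_k>0$ and
$h_k>0$.

Finally, take norms in \eqref{e:sandwich} with $k=0$. For $n=1$ we get
$\EE[\log^+\lambda_0]<\infty$ from \A{a2}. For general $n$, stationarity yields
\[
n\,\EE[\log\lambda_0]\ \le\ \EE[\log\|m_{0,n}\|]\ \le\
n\,\EE[\log\lambda_0]+\EE[-\log\gamma].
\]
Hence $\lambda=\EE[\log\lambda_0]$, and Birkhoff's theorem gives the last
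claim.
\end{proof}

Under \A{a4} the exponent $\lambda$ is finite. Since
$\lambda_{k,n}=\lambda_{0,n}/\lambda_{0,k}$ and $1/\gamma_{n-1}\le e^{o(n)}$,
Proposition \ref{p:h} then shows that, almost surely,
\begin{equation}\label{e:growth}
\lambda_{0,n}=e^{\lambda n+o(n)},\qquad
Z_0(m_{0,n})=e^{\lambda n+o(n)},\qquad
\|m_{k,n}\|\le e^{\lambda(n-k)+o(n)}\quad(k\le n).
\end{equation}

\section{Proofs}\label{s:proofs}

We fix an environment outside the null sets of Section \ref{s:mean}. Test
functions may depend on it. We abbreviate $b=Z_0(h_0)>0$.

\subsection{The martingale and the key inequality}\label{ss:mart}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{p:h}, only the martingale property remains. It follows from
$\EE_\bxi[Z_{n+1}(h_{n+1})\mid\F_n]=Z_n(M_nh_{n+1})=\lambda_nZ_n(h_n)$.
\end{proof}

\begin{lem}\label{l:key}
Let $j<n$, let $g$ be bounded and let $t\in(0,\infty]$. For $j\le k<n$ and
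$u\in\GG_k$, put $Y_u=N_u(M_{k+1,n}g)$. Then, with sums over
$u\in\GG_j\cup\dots\cup\GG_{n-1}$,
\[
\EE_\bxi\big|Z_n(g)-Z_j(M_{j,n}g)\big|\le
\Big(\EE_\bxi\sum_uY_u^2\one_{\{|Y_u|\le t\}}\Big)^{1/2}
+2\,\EE_\bxi\sum_u|Y_u|\one_{\{|Y_u|>t\}} .
\]
\end{lem}

\begin{proof}
The sum $\sum_{u\in\GG_k}Y_u$ equals $Z_{k+1}(M_{k+1,n}g)$, and its conditional
mean given $\F_k$ is $Z_k(M_{k,n}g)$. By telescoping,
\[
Z_n(g)-Z_j(M_{j,n}g)=\sum_{k=j}^{n-1}\ \sum_{u\in\GG_k}
\big(Y_u-\EE_\bxi[Y_u\mid\F_k]\big).
\]
Write $Y_u=Y_u'+Y_u''$ with $Y_u'=Y_u\one_{\{|Y_u|\le t\}}$, and split the
right side accordingly as $S'+S''$. The triangle inequality gives
$\EE_\bxi|S''|\le2\,\EE_\bxi\sum_u|Y_u''|$. In $S'$, the inner sums are
martingale differences, and the terms of the $k$-th one are independent and
centred given $\F_k$. So the variances add, and
$\EE_\bxi[S'^2]\le\EE_\bxi\sum_uY_u'^2$. We conclude by the Cauchy--Schwarz
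inequality.
\end{proof}

\subsection{Non-degeneracy of the limit}\label{ss:nondeg}
For $u\in\GG_k$ put $L_u=N_u(h_{k+1})$ and $Y_u=L_u/\lambda_{0,k+1}$. These are
the variables of Lemma \ref{l:key} for $g=h_n/\lambda_{0,n}$, because
$M_{k+1,n}g=h_{k+1}/\lambda_{0,k+1}$. Assumption \A{a5} enters only through the
following lemma, proved just after the theorem.

\begin{lem}\label{l:eps}
Assume \A{a1}--\A{a5}. For almost every $\bxi$ there are numbers
$\varepsilon_k\ge0$, depending only on $\bxi$, such that
$\sum_k\varepsilon_k<\infty$ and
\[
\EE_\bxi[Y_u\min(Y_u,1)\mid\F_k]\le\varepsilon_k\,\EE_\bxi[Y_u\mid\F_k]
\qquad(u\in\GG_k).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Lemma \ref{l:key} with $g=h_n/\lambda_{0,n}$ and $t=1$. Both
$Y_u^2\one_{\{Y_u\le1\}}$ and $Y_u\one_{\{Y_u>1\}}$ are at most
$Y_u\min(Y_u,1)$. Also $\sum_{u\in\GG_k}Y_u=b\,W_{k+1}$ has mean $b$. By Lemma
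\ref{l:eps}, for all $n>j$,
\[
b\,\EE_\bxi|W_n-W_j|\le\sqrt{s_j}+2s_j,\qquad\text{where}\quad
s_j=b\sum_{k\ge j}\varepsilon_k\xrightarrow[j\to\infty]{}0 .
\]
So $(W_n)$ is a Cauchy sequence in $L^1(\PP_\bxi)$, and $\EE_\bxi[W]=W_0=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:eps}]
Let $a=\lambda/2$ and $\Phi(t)=\log^+(t)\varphi(t)$, a nondecreasing function.
For the finitely many $k$ with $\Phi(e^{ak})=0$, take $\varepsilon_k=1$. For
the others, distinguishing whether or not $L_u\le e^{ak}$, we see that
\[
\min(Y_u,1)\le\frac{e^{ak}}{\lambda_{0,k+1}}+\frac{\Phi(L_u)}{\Phi(e^{ak})}.
\]
Given $\F_k$, the variable $L_u$ is distributed as $L$ under
$\PP_{\theta^k\bxi,X_u}$, so
$\EE_\bxi[L_u\Phi(L_u)\mid\F_k]\le K_k\,\EE_\bxi[L_u\mid\F_k]$. The required
inequality therefore holds with
\[
\varepsilon_k=\frac{e^{ak}}{\lambda_{0,k+1}}+\frac{K_k}{\Phi(e^{ak})}.
\]
The first terms are summable by \eqref{e:growth}. The sum of the second terms
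has expectation $\EE[K]\sum_k1/\Phi(e^{ak})$. This is finite by comparison with
$\int^\infty\frac{ds}{\Phi(e^{as})}=\frac1a\int^\infty\frac{dt}{t\Phi(t)}$.
\end{proof}

\begin{remark}
In \cite{Lig24}, \A{a5} is written once with $\log$ and once with $\log^+$. The
two forms are equivalent. Indeed,
$L\log^-L\le L\log(1/\gamma)+\gamma\one_{\{L>0\}}$, and
$\gamma\,\PP_{\bxi,x}[L>0]\le\gamma\,m_{0,1}(x)\le\EE_{\bxi,x}[L]$ by
\eqref{e:sandwich}. So the two versions of $K$ differ by at most
$\varphi(1)(1-\log\gamma)$, which is integrable.
\end{remark}

\subsection{Asymptotics of the types}\label{ss:types}
Assume \A{a1}--\A{a4} and \A{a6}. In Lemma \ref{l:key} we have
$|Y_u|\le\|M_{k+1,n}g\|\,N_u(\one)$, and $\GG_k$ has mean size $Z_0(m_{0,k})$.
Taking $t=\infty$, we get
\begin{equation}\label{e:L2}
\Big(\EE_\bxi\big|Z_n(g)-Z_j(M_{j,n}g)\big|\Big)^2\le
\sum_{k=j}^{n-1}Z_0(m_{0,k})\,\sigma_k\,\|M_{k+1,n}g\|^2 .
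\end{equation}
Here $Z_0(m_{0,k})\,\sigma_k\le e^{\lambda k+o(k)}$ almost surely, by
\eqref{e:tempered} and \eqref{e:growth}.

\begin{proof}[Proof of Theorem \ref{t3}]
\textit{i)} Choose $\eta\in(\tilde\eta,1)$ such that
$r_0=\max(\eta e^\lambda,e^{\lambda/2})<r$, and put
\[
f_n=f-\frac{Z_0M_{0,n}(f)}{b\,\lambda_{0,n}}\,h_n .
\]
Then $Z_n(f_n)=Z_n(f)-W_nZ_0M_{0,n}(f)$ is the error to be bounded. By
\eqref{e:sandwich},
\[
Z_0M_{0,n}(f_n)=0,\qquad \|f_n\|\le\|f\|\,(1+1/\gamma_{n-1})\le e^{o(n)} .
\]
For $k\le n$, the function $M_{k,n}f_n$ has zero integral against the nonzero
positive measure $Z_0M_{0,k}$. Hence $0$ lies between the infimum and the
supremum of $M_{k,n}f_n/m_{k,n}$, and this ratio is bounded in absolute value
by its oscillation. From \eqref{e:osc}, \eqref{e:rho} and \eqref{e:growth} we
obtain
\[
\|M_{k,n}f_n\|\le2\|f_n\|\,\rho_{k,n}\,\|m_{k,n}\|
\le(\eta e^\lambda)^{n-k}e^{o(n)} .
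\]
Now \eqref{e:L2} with $j=0$ and $g=f_n$ gives
\[
\big(\EE_\bxi|Z_n(f_n)|\big)^2\le
e^{o(n)}\sum_{k=0}^{n-1}e^{\lambda k}(\eta e^\lambda)^{2(n-1-k)}
\le r_0^{2n}e^{o(n)} .
\]
So $\sum_nr^{-n}|Z_n(f_n)|$ has finite quenched expectation, and its terms tend
to $0$ almost surely.

\textit{ii)} Let $n\ge p$ and $k=n-p$. Applying \eqref{e:doeblin} at time $k$,
we find
\begin{equation}\label{e:lower}
Z_0M_{0,n}(f)\ \ge\ c_k\,Z_0(m_{0,k+1})\;(\nu M_{1,p}f)\circ\theta^k .
\end{equation}
The first and last factors are at least $e^{-o(n)}$, by \eqref{e:tempered}
applied to $1/\gamma$ and to $1/(\nu M_{1,p}f)$. Since also
$Z_0M_{0,n}(f)\le\|f\|\,Z_0(m_{0,n})$, it follows from \eqref{e:growth} that
$Z_0M_{0,n}(f)=e^{\lambda n+o(n)}$. As
$\max(\tilde\eta e^\lambda,e^{\lambda/2})<e^\lambda$, we may use \textit{i)}
with some $r<e^\lambda$. Dividing by $Z_0M_{0,n}(f)$ gives the first limit, and
the second follows.
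\end{proof}

\begin{proof}[Proof of Corollary \ref{c:types}]
Use Theorem \ref{t3}, \textit{i)} with $r<e^\lambda$, and divide by
$Z_0(m_{0,n})=e^{\lambda n+o(n)}$. Since $|\pi_n(f)|\le\|f\|$, this gives
$Z_n(f)/Z_0(m_{0,n})=W\pi_n(f)+o(1)$. The case $f=\one$ yields the first two
claims. The quotient of the general case by this one yields the third.
\end{proof}

\begin{remark}\label{r:rate}
With $g=h_n/\lambda_{0,n}$, inequality \eqref{e:L2} gives
\[
\sup_{n>j}\big(b\,\EE_\bxi|W_n-W_j|\big)^2
\le\sum_{k\ge j}e^{-\lambda k+o(k)}=e^{-\lambda j+o(j)} .
\]
So Theorem \ref{t2} remains true with \A{a6} in place of \A{a5}. Summing over
$j$ as above also shows that $W-W_j=o(s^j)$ almost surely for every
$s>e^{-\lambda/2}$. Consequently $W_n$ can be replaced by $W$ in Theorem
\ref{t3}, \textit{i)}.
\end{remark}

\subsection{Extinction versus explosion}\label{ss:ext}

\begin{proof}[Proof of Proposition \ref{p:ext}]
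Extinction clearly forces $W=0$. For the converse, let
$q(\bxi)=\PP_{\bxi,x_0}[W=0]$. Theorem \ref{t2} gives $q<1$ almost surely, so
$\psi(i)=\EE[q^i]$ tends to $0$ as $i\to\infty$. On $\{W=0\}$, the martingale
attached to the descendants of any $u\in\GG_n$ also tends to $0$. Hence
\[
\PP_\bxi[W=0\mid\F_n]\le q(\theta^n\bxi)^{Z_n(\{x_0\})}.
\]
Let $\mathcal H_n$ be generated by $\xi_0,\dots,\xi_{n-1},Z_0,\dots,Z_n$. As
$\bxi$ is i.i.d., $\theta^n\bxi$ is independent of $\mathcal H_n$, and so
$\PP[W=0\mid\mathcal H_n]\le\psi(Z_n(\{x_0\}))$. The variable $W$ is measurable
with respect to $\bigvee_n\mathcal H_n$. By L\'evy's zero--one law, the left
side converges almost surely to $\one_{\{W=0\}}$. On survival, the right side
has lower limit $0$. Thus $W>0$ almost surely on survival.
\end{proof}

\end{document}
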